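\documentclass[12pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\title{The Incentive Ratio of the Probabilistic Serial Rule\\ at Every Level of Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Probabilistic Serial mechanism divides $m$ items among $n$ agents fairly and efficiently, but an agent can profit from a false report. Its incentive ratio is known to be at most $\frac32$ when $m\le n$, and to reach $2-2^{1-n}$ when $m$ is unrestricted. We determine how the ratio depends on the supply $\rho=m/n$. For every $\rho$, the tight bound is $\max_{d\in\mathbb N}\min\{d\rho,\,1+1/d\}$, a staircase of infinitely many slopes and plateaus. In particular, the guarantee $\frac32$ extends to $m\le 3n/2$ and no further, and a smaller constant holds when $\rho<3/4$. In finite markets with at least four items, we find the exact ratio on every slope and the exact exponential rate of convergence on every plateau. For even $n=m\ge4$, the ratio is exactly $\frac32(1-3^{-n/2})$. The method also gives tight bounds for coalitions and for items with several copies.
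\end{abstract}

\section{Introduction}
In the \emph{random assignment problem} \cite{HZ}, agents rank a set of items and a mechanism turns the rankings into shares of the items, without using money. The Probabilistic Serial mechanism of Bogomolnaia and Moulin \cite{BM} is a standard solution. Its outcome is envy-free and ordinally efficient with respect to the reported rankings. These reports need not be honest, however, because an agent can sometimes do better by lying.

The \emph{incentive ratio} \cite{CDZ} measures this temptation. It is the largest factor by which one agent can raise its utility through a misreport. Write $R(n,m)$ for the incentive ratio of Probabilistic Serial with $n$ agents and $m$ items. Wang, Wei and Zhang \cite{WWZ} proved that $R(n,m)\le\frac32$ for $m\le n$, and that $R(n,n)\to\frac32$. Later work showed that the worst case over all $n$ and $m$ is $2$ \cite{HWWZ,LSX}, and more precisely that $\sup_m R(n,m)=2-2^{1-n}$ \cite{LSX}. A designer, though, knows both $n$ and $m$ in advance. This suggests a finer question: \emph{what is the incentive ratio in a market of a given size?}

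Let $\rho=m/n$. With $d$ ranging over the positive integers, define
\[
F(\rho)=\max_{d\ge1}\ \min\Big\{d\rho,\ 1+\frac1d\Big\},
\qquad
\Phi_d(x)=\Big(1+\frac1d\Big)\big(1-(d+1)^{-x}\big).
\]
The first term in the minimum increases with $d$ and the second decreases. Hence $(0,\infty)$ splits into intervals of two kinds:
\begin{align*}
\text{\emph{slope} $d$:}&\quad \frac{d+2}{d(d+1)}\le\rho<\frac{d+1}{d^2}, &&\text{where } F(\rho)=d\rho;\\
\text{\emph{plateau} $d$:}&\quad \frac{d+1}{d^2}\le\rho<\frac{d+1}{d(d-1)}, &&\text{where } F(\rho)=1+\frac1d.
\end{align*}
Plateau $1$ is $[2,\infty)$, slope $1$ is $[\frac32,2)$, plateau $2$ is $[\frac34,\frac32)$, slope $2$ is $[\frac23,\frac34)$, and so on. We prove the following.

\medskip
\noindent{\bf Main Theorem:}
\begin{enumerate}
\item[(i)] For all $n$ and $m$, $R(n,m)\le F(\rho)$. As $n\to\infty$ with $\rho$ fixed, $R(n,m)\to F(\rho)$.
\item[(ii)] If $m\ge4$ and $\rho$ is on slope $d$, then $R(n,m)=dm/n$.
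\item[(iii)] If $m\ge4$ and $\rho$ is on plateau $d$, then, with $\theta=\frac{d+1}{d\rho}-(d-1)\in(0,1]$,
\[
\Phi_d(\lfloor n/d\rfloor)\ \le\ R(n,m)\ \le\ \Big(1+\frac1d\Big)\Big(1-\frac\theta2\,(d+1)^{-n/d}\Big).
\]
If also $d=1$ or $\rho\le\frac{d+1}{d^2}\Phi_d(n/d)$, then $R(n,m)\le\Phi_d(n/d)$, with equality when $d$ divides $n$.
\end{enumerate}

In the setting of \cite{WWZ}, we obtain an exact form of their theorem.

\begin{corollary}\label{square}
If $n\ge4$ and $m\le n$, then $R(n,m)\le\frac32(1-3^{-n/2})$. Equality holds when $n$ is even and $3n/4\le m\le n$.
\end{corollary}

Three further consequences deserve mention. First, for $n\ge3$ and $m\ge3n/2$ the answer is complete:
\[
R(n,m)=\min\{m/n,\ 2-2^{1-n}\}.
\]
So for $n\ge3$ the ratio is at most $\frac32$ if and only if $m\le3n/2$, and $2n$ items suffice for the worst case of \cite{LSX}. Second, scarcity suppresses manipulation: $F(\rho)=1+\rho+O(\rho^2)$ as $\rho\to0$. Third, for fixed $\rho$ on plateau $d$, the distance from $R(n,m)$ to its limit is $\Theta((d+1)^{-n/d})$.

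On the technical side, we compare the truthful and the manipulated eating processes instant by instant. A short argument then gives the bound $1+1/d$, where $d$ is the number of agents needed to finish an item within the relevant time. The finite bounds take more work. We show that the manipulator gains only by making other agents leave the contested items early, and that all these departures draw on a single budget. An amortized analysis shows that each departing agent lowers the logarithm of the budget by at most $\frac1d\ln(d+1)$.

\subsection{Related Work}
Incentive ratios were introduced for Fisher markets by Chen, Deng and Zhang \cite{CDZ}; see also \cite{CDTZZ}. The closest results to ours are those of \cite{WWZ}, its journal version \cite{HWWZ}, and Li, Sun and Xing \cite{LSX}, all stated above. From \cite{WWZ} we take the reduction to dichotomous utilities, the use of the truthful finishing time to count the agents sharing an item, and the manipulation that postpones a lightly contested item. The value $\Phi_1(n)=2-2^{1-n}$ is due to \cite{LSX}, and appears here as the case $d=1$.

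Huang, Tao, Yang and Zhou \cite{HTYZ} showed that a coalition of $c$ agents can multiply a member's utility by $c+1$, and by no more, when $n$ and $m$ are unrestricted. We find the tight factor for every $\rho$. For $m\le n$ it drops to $\max\{\frac32,c\}$.

Kojima and Manea \cite{KM} showed that an agent with fixed strict utilities is best off reporting truthfully once every item has enough copies. Nguyen \cite{Ng} found the sharp threshold. With at least $q$ copies of each item, he bounds the additive gain by $\max\{0,\frac{A}{q+1}-\gamma\}$, where $A$ is the range of the agent's utilities and $\gamma$ is their smallest gap. We give a multiplicative counterpart, in which the gain is at most $\frac1{q+1}$ times the utility actually received. Our Lemma~\ref{compare} is a substitutes property of the kind used in \cite{CDTZZ,Ng}, and it takes the place of the pause lemma of \cite{WWZ}. All proofs below are self-contained.

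\section{Preliminaries}
There are $n$ agents and $m$ divisible items, with one unit of each. Every agent reports a strict ranking of all items. From time $0$, every agent eats at unit speed the available item that is highest in its report, and it keeps what it eats. An item that is finished at time $t$ is \emph{available} exactly at the times $\tau<t$. An agent stays on an item until the item is finished, and the process ends at time $\rho=m/n$.

Agent $i$ has values $a_{ij}\ge0$, not all zero, that are nonincreasing along its true ranking. Its utility for shares $x_{ij}$ is $u_i=\sum_ja_{ij}x_{ij}$. We take agent 1 to be the manipulator, and compare its utility $u_1$ in the \emph{truthful profile} with its utility $u_1'$ in the \emph{manipulation profile}. The incentive ratio $R(n,m)$ is the supremum of $u_1'/u_1$ over all rankings, values and misreports of agent 1. By continuity, requiring distinct values does not change this supremum.

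\medskip
{\bf Example:} Let $n=m=4$, with the rankings
\begin{center}
\begin{tabular}{rl}
1: & $o_1\succ o_2\succ o_3\succ o_4$\\
2: & $o_1\succ o_3\succ o_4\succ o_2$\\
3, 4: & $o_2\succ o_3\succ o_4\succ o_1$
\end{tabular}
\end{center}
Agent 1 has value $1$ for $o_1$ and $o_2$, and $0$ for the rest. Both valuable items are finished at time $\frac12$, so $u_1=\frac12$. If agent 1 swaps them in its report, $o_2$ is finished at time $\frac13$. Agents 3 and 4 then move to $o_3$, while agent 1 shares $o_1$ with agent 2 until time $\frac23$. The ratio is $\frac43$, which is the largest possible by Corollary~\ref{square}.

\section{Incentive Ratio Upper Bound}
We begin with the reduction of \cite{WWZ}. Let $S_k$ be the set of agent 1's $k$ favorite items. Let $T_k$ and $U_k$ be the amounts of $S_k$ that it receives in the truthful and the manipulation profile, respectively.

\begin{lemma}[\cite{WWZ}]\label{dichotomous}
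We have $u_1'/u_1\le\max_kU_k/T_k$, with equality for some values in $\{0,1\}$.
\end{lemma}
\begin{proof}
Number the items in agent 1's true order and put $a_{1,m+1}=0$. Then $u_1=\sum_k(a_{1k}-a_{1,k+1})T_k$ and $u_1'=\sum_k(a_{1k}-a_{1,k+1})U_k$, with nonnegative coefficients. For equality, use the indicator of a maximizing $S_k$.
\end{proof}

Fix $k$ and drop the subscript from $S$, $T$ and $U$. A truthful agent 1 eats from $S$ for as long as it can, so $T$ is also the time at which $S$ is finished in the truthful profile. Clearly
\begin{equation}\label{horizon}
U\le\rho.
\end{equation}

Until the end of Theorem~\ref{first}, we allow a set $C\ni1$ of at most $c$ agents to misreport, and call the other agents \emph{honest}. The Main Theorem needs only $c=1$.

Let $t_j$ and $t'_j$ be the finishing times of item $j$ in the truthful and the manipulation profile. Call $j$ \emph{early} if $t_j'<t_j$. The \emph{eaters} of $j$ are the agents who get a positive share of $j$ in the truthful profile. Put
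\[
E=\{j: t_j\le T\}\supseteq S.
\]
In the manipulation profile, let $y\le T$ be the amount of $E$ eaten by agent 1 before time $T$, and let $W$ be the amount of $E$ left at time $T$.

\begin{lemma}\label{compare}
Suppose that at time $\tau$ an honest agent eats $j$ in the truthful profile and $j'$ in the manipulation profile.
\begin{enumerate}
\item[(a)] If $j'$ is early, then $j$ is early, $t'_j\le t'_{j'}$, and the agent ranks $j$ at least as high as $j'$.
\item[(b)] If $j$ is not early, then $j'$ is not early and $t_{j'}\le t_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $j\ne j'$. In (a), $\tau<t'_{j'}<t_{j'}$, so $j'$ is available in the truthful profile and the agent must prefer $j$. Hence $j$ is unavailable in the manipulation profile, and $t'_j\le\tau<\min\{t_j,t'_{j'}\}$. In (b), $\tau<t_j\le t'_j$, so the agent must prefer $j'$. Hence $t_{j'}\le\tau<\min\{t_j,t'_{j'}\}$.
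\end{proof}

The next lemma says that agent 1 has company for as long as any of $E$ remains.

\begin{lemma}\label{company}
Suppose every item in $E$ has at least $d\ge c$ eaters. In the manipulation profile, whenever an item of $E$ is available, some item of $E$ is being eaten by at least $d-c$ of its honest eaters. Consequently,
\[
U\le y+\frac{W}{d-c+1}.
\]
\end{lemma}
\begin{proof}
Among the items of $E$ available in the manipulation profile, choose $j$ with the least $t_j$. Let $i$ be an honest eater of $j$. Every item $k$ that $i$ prefers to $j$ has $t_k<t_j$. Thus $k\in E$, and $k$ is unavailable by the choice of $j$. So $i$ is eating $j$, which proves the first claim. It follows that whenever agent 1 eats from $E$, this set is consumed at rate at least $d-c+1$. Agent 1 therefore gets at most $W/(d-c+1)$ of $E$ after time $T$.
\end{proof}

\begin{theorem}\label{first}
If every item in $E$ has at least $d\ge c$ eaters, then $U/T\le\frac{d+1}{d+1-c}$. This holds for arbitrary item supplies.
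\end{theorem}
\begin{proof}
Let $N$ be the set of items of $E$ that are not early. The items of $E\setminus N$ are finished before $T$ in the manipulation profile. In the truthful profile all of $N$ is eaten by time $T$, and the agents in $C$ take at most $cT$ of it. By Lemma~\ref{compare}(b), whenever an honest agent eats from $N$ in the truthful profile, it also eats from $N$ in the manipulation profile. Hence $W\le cT$, and Lemma~\ref{company} gives $U\le T+cT/(d-c+1)$.
\end{proof}

No agent gets more than $T$ of an item in $E$ in the truthful profile. With unit supplies, it follows that
\begin{equation}\label{count}
\text{if $(d-1)T<1$, then every item in $E$ has at least $d$ eaters.}
\end{equation}
Take $d=\max\{c,\lceil1/T\rceil\}$. Then $U/T\le d\rho$ by \eqref{horizon}. If $d>c$, Theorem~\ref{first} applies by \eqref{count}. If $d=c$, its conclusion holds without any assumption on eaters, since $U\le y+W\le(c+1)T$. Therefore
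\begin{equation}\label{staircase}
\frac UT\le F_c(\rho):=\max_{d\ge c}\ \min\Big\{d\rho,\ \frac{d+1}{d+1-c}\Big\}.
\end{equation}
Since $F_1=F$, this is the upper bound in part (i) of the Main Theorem.

For the rest of the section, $C=\{1\}$. We now take the number of agents into account.

\begin{theorem}\label{second}
Let $1\le d\le n$ and $(d-1)T<1$. Put $\lambda=T$ if $d=1$ or $T\le\frac{d+1}{d^2}$, and $\lambda=1-(d-1)T$ otherwise. Then
\[
\frac UT\le1+\frac1d-\frac{\lambda}{dT}\,(d+1)^{1-n/d}.
\]
When $\lambda=T$, the right side equals $\Phi_d(n/d)$.
\end{theorem}

In both cases $0<\lambda\le T$. The proof needs some notation and three lemmas.

For an honest agent $i$, let $L_i$ be the longest initial segment of its ranking that lies in $E$. Put $\ell_i=\max_{j\in L_i}t_j$ and $\ell_i'=\max_{j\in L_i}t_j'$, both being $0$ if $L_i$ is empty. Agent $i$ eats from $L_i$ during $[0,\ell_i)$ in the truthful profile, and during $[0,\ell_i')$ in the manipulation profile. During $[\ell_i,T)$ in the truthful profile it eats the first item after $L_i$, which is outside $E$. So every item of $E$ of which $i$ is an eater lies in $L_i$, and
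\[
|E|=T+\sum_{i\ne1}\ell_i.
\]

Let $I_i=[\ell_i',\ell_i)$, which is empty if $\ell_i'\ge\ell_i$. Its length $|I_i|$ says how much sooner agent $i$ leaves $L_i$ because of the manipulation. An agent may later return to $E$. Let $Z$ be the amount of $E$ that agent $i$ eats during $[\ell_i',T)$ in the manipulation profile, summed over $i\ne1$. Then
\begin{equation}\label{leftover}
W=|E|-y-Z-\sum_{i\ne1}\min\{\ell'_i,T\}\le T-y-Z+\sum_{i\ne1}|I_i|.
\end{equation}

Let $r_j(s)$ be the amount of item $j$ left at time $s$ in the \emph{truthful} profile. We first limit how far the manipulation profile can run ahead.

\begin{lemma}\label{ahead}
Let $s\le T$, and let $D$ be the set of early items $j$ with $t_j'\le s$. Then
\[
\text{\rm(a)}\ \ \sum_{j\in D}r_j(s)\le s,
\qquad
\text{\rm(b)}\ \ \sum_{j\in D\cap E}r_j(s)+\sum_{i\ne1}|I_i\cap[0,s)|\le s+Z.
\]
\end{lemma}
\begin{proof}
(a) In the manipulation profile, honest agents eat at least $|D|-s$ of $D$ before time $s$. By Lemma~\ref{compare}(a), they eat from $D$ at the same moments in the truthful profile.

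(b) In the manipulation profile, at least $|D\cap E|-s-Z$ of $D\cap E$ is eaten by honest agents $i$ at times before $\min\{s,\ell_i'\}$. At such a time, agent $i$ eats from $D\cap L_i$. By Lemma~\ref{compare}(a), it then eats from $D\cap L_i\subseteq D\cap E$ in the truthful profile as well.

Now consider a time $\tau\in I_i\cap[0,s)$. It has not been counted for agent $i$, since $\tau\ge\ell'_i$. In the truthful profile, $i$ then eats some $j\in L_i$, and $t'_j\le\ell'_i\le\tau<t_j$ shows that $j\in D\cap E$. Altogether, at least $|D\cap E|-s-Z+\sum_i|I_i\cap[0,s)|$ of $D\cap E$ is eaten before $s$ in the truthful profile.
\end{proof}

Let $p_{ij}$ be the time within $I_i$ that agent $i$ spends on item $j$ in the truthful profile, and let $v_j=\sum_{i\ne1}p_{ij}$. Observe that
\begin{equation}\label{piece}
p_{ij}>0\quad\Longrightarrow\quad t_j'\le\ell_i'<t_j\le T.
\end{equation}
Rename the items with $v_j>0$ as $1,\dots,h$, so that $t_1'\le\dots\le t_h'$. They are all early and in $E$. Define the \emph{budget} after item $j$ by
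\[
G_j=T+Z-(v_1+\dots+v_j),\qquad 0\le j\le h.
\]
The sequence is decreasing, and $G_h=T+Z-\sum_i|I_i|$.

\begin{lemma}\label{budget}
For $1\le j\le h$, we have $G_{j-1}\ge T-t'_j+r_j(t'_j)$ and $G_j\ge T-t_j'>0$.
\end{lemma}
\begin{proof}
Put $s=t_j'$. For $k<j$, split the eating counted in $v_k$ at time $s$. The part after $s$ is at most $r_k(s)$, and the parts before $s$ add up to at most $\sum_i|I_i\cap[0,s)|$. Items $1,\dots,j$ belong to the set $D\cap E$ of Lemma~\ref{ahead}(b). Hence $v_1+\dots+v_{j-1}+r_j(s)\le s+Z$, which is the first claim. By \eqref{piece}, none of the eating counted in $v_j$ takes place before $s$. So $v_j\le r_j(s)$, and the second claim follows.
\end{proof}

The central step is to show that each agent can shrink the budget only by a limited factor. One agent may contribute to many of the $v_j$, and many agents to the same $v_j$, so we share each decrease of $\ln G_j$ among the agents in proportion to $p_{ij}$.

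\begin{lemma}\label{charge}
Under the assumptions of Theorem~\ref{second}, let $K$ be the number of honest agents with $I_i\ne\emptyset$. Then $G_h\ge\lambda\,(d+1)^{-K/d}$.
\end{lemma}
\begin{proof}
Let $\psi(z)=1/z$ for $0<z<\lambda$, and $\psi(z)=0$ for $z\ge\lambda$. For $0<\alpha<\beta$, let $\mu(\alpha,\beta)$ be the average of $\psi$ over $[\alpha,\beta]$. Since $\psi$ is nonincreasing, $\mu$ is nonincreasing in each argument. As $G_0\ge T\ge\lambda$,
\[
\ln\frac{\lambda}{G_h}\le\int_{G_h}^{G_0}\psi(z)\,dz
=\sum_{j=1}^hv_j\,\mu(G_j,G_{j-1})
=\sum_{i\ne1}\ \sum_{j=1}^hp_{ij}\,\mu(G_j,G_{j-1}).
\]
Call the last inner sum the \emph{charge} of agent $i$. It suffices to show that an agent with $I_i\neq\emptyset$ has charge at most $\frac1d\ln(d+1)$.

Fix such an agent, and put $s=\ell_i'$ and $g=T-s\ge|I_i|$. List the items with $p_{ij}>0$ in decreasing order of index, as $j_1>\dots>j_e$. Put $P_0=0$ and $P_\nu=p_{ij_1}+\dots+p_{ij_\nu}$, so that $P_e=|I_i|$. Lemma~\ref{budget} and \eqref{piece} give $G_{j_1}\ge g$. If $g\ge\lambda$, the charge is therefore zero. Assume $g<\lambda$. We claim that
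\begin{equation}\label{claim}
G_{j_\nu-1}\ge g+dP_\nu\qquad(1\le\nu\le e).
\end{equation}

If $d=1$, then $G_{j_\nu-1}\ge G_{j_1}+v_{j_1}+\dots+v_{j_\nu}\ge g+P_\nu$, as claimed. Let $d\ge2$, and let $j$ be the item among $j_1,\dots,j_\nu$ with the largest $t_j$. All the eating counted in $P_\nu$ takes place in $[s,t_j)$, so $P_\nu\le t_j-s$. Since $j\ge j_\nu$ and $t'_j\le s$, Lemma~\ref{budget} gives
\[
G_{j_\nu-1}\ge G_{j-1}\ge T-t'_j+r_j(t_j')\ge g+r_j(s).
\]
Thus \eqref{claim} follows once we show that $r_j(s)\ge d(t_j-s)$.

\smallskip
{\bf Case 1:} At least $d$ agents eat $j$ at time $s$ in the truthful profile. They all stay until $t_j$, and the inequality follows.

\smallskip
{\bf Case 2:} At most $d-1$ agents do. No other agent has touched $j$ before $s$, so $r_j(s)\ge1-(d-1)s$. We check that $s\ge dT-1$. If $\lambda=1-(d-1)T$, this follows from $T-s<\lambda$. Otherwise $T\le(d+1)/d^2$. Lemma~\ref{ahead}(a) gives $r_j(s)\le s$, so $s\ge1/d\ge dT-1$. In either event,
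\[
r_j(s)\ge1+s-ds\ge d(T-s)\ge d(t_j-s).
\]

This proves \eqref{claim}. We also have $G_{j_\nu}\ge g+dP_{\nu-1}$. For $\nu=1$ this was noted above, and for $\nu>1$ it follows from \eqref{claim} because $j_\nu\le j_{\nu-1}-1$. By the monotonicity of $\mu$, the charge is at most
\[
\sum_{\nu=1}^e(P_\nu-P_{\nu-1})\,\mu(g+dP_{\nu-1},\,g+dP_\nu)
=\frac1d\int_g^{g+d|I_i|}\psi(z)\,dz\le\frac1d\ln(d+1),
\]
where the last step uses $|I_i|\le g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
If $W=0$, then $U\le T$, and the claimed bound is at least $1$. Let $W>0$. By \eqref{count} and Lemma~\ref{company}, at time $T$ of the manipulation profile some item of $E$ is being eaten by at least $d-1$ of its honest eaters. For each such agent $i$ the item is in $L_i$, so $\ell_i'>T\ge\ell_i$ and $I_i=\emptyset$. Hence $K\le n-d$, and Lemma~\ref{charge} gives $G_h\ge\lambda(d+1)^{1-n/d}$.

By \eqref{leftover}, $W\le2T-y-G_h$. Lemma~\ref{company} and $y\le T$ now yield
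\[
U\le y+\frac{2T-y-G_h}{d}\le T+\frac{T-\lambda(d+1)^{1-n/d}}{d}.\qedhere
\]
\end{proof}

\section{The Tight Bound Examples}
A single family of instances supplies all our lower bounds. In \cite{WWZ}, the manipulator follows one large crowd before returning to its favorite item. Here it visits many small groups in turn, which makes the error exponentially small.

\begin{theorem}\label{lower}
Let $c\le d\le n$, $d\rho>1$ and $b=\lfloor n/d\rfloor$. There are an instance and a misreport by $c$ agents with
\[
\frac UT\ge\min\Big\{d\rho,\ \frac{d+1}{d+1-c}\big(1-(d+1)^{-b}\big)\Big\}.
\]
In particular, $R(n,m)\ge\min\{d\rho,\Phi_d(b)\}$.
\end{theorem}
\begin{proof}
Let $S=\{o_1,\dots,o_b\}$, and call the other items \emph{fillers}. Form disjoint groups $N_1,\dots,N_b$ of $d$ agents each, with $1\in C\subseteq N_1$ and $|C|=c$. The true rankings are
\begin{center}
\begin{tabular}{rl}
agent 1: & $o_1\succ\dots\succ o_b\succ$ fillers\\
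any other agent in $N_k$: & $o_k\succ$ fillers $\succ$ the rest of $S$\\
an agent in no group: & fillers $\succ S$
\end{tabular}
\end{center}
There are $m-b>(n-bd)/d$ fillers, so they last beyond time $1/d$. Each $o_k$ is eaten by its own group alone, and $T=1/d$.

Now let agent 1 report $o_2\succ\dots\succ o_b\succ o_1\succ$ fillers, and let the other members of $C$ rank the fillers first. As long as a filler is available, $S$ is eaten as follows. Put $\sigma_1=0$. For $k=2,\dots,b$, agent 1 joins group $N_k$ at time $\sigma_{k-1}$, and they finish $o_k$ at the time $\sigma_k$ with $d\sigma_k+(\sigma_k-\sigma_{k-1})=1$. By induction,
\[
\sigma_k=\frac{1-(d+1)^{1-k}}{d}<\frac1d,
\]
so each item is still available when agent 1 reaches it. At time $\sigma_b$, agent 1 joins the $d-c$ honest agents on $o_1$. They finish it at time $\sigma^*=(1+\sigma_b)/(d-c+1)$.

If the fillers last until $\sigma^*$, then $U/T=d\sigma^*$, which is the second term of the minimum. Otherwise, agent 1 has eaten only from $S$ when the fillers run out, and nothing outside $S$ remains. Then $U=\rho$ and $U/T=d\rho$.
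\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{dichotomous}, $R=R(n,m)$ is the largest of finitely many ratios $U/T$. Fix an instance that attains it.

(i) The upper bound is \eqref{staircase}. Since $F(\rho)>1$, a maximizing $d$ in the definition of $F$ has $d\rho>1$. Apply Theorem~\ref{lower} with this $d$ and let $n\to\infty$.

(ii) On slope $d$ we have $n>4d^2/(d+1)\ge3d-1$, so $b=\lfloor n/d\rfloor\ge3$. Then $n<d(b+1)\le(d+1)^{b-1}$. The last inequality reads $4d\le(d+1)^2$ for $b=3$, and follows by induction for larger $b$. By integrality, $d^2m\le(d+1)n-1$. Therefore
\[
d\rho\le1+\frac1d-\frac1{dn}\le1+\frac1d-\frac{(d+1)^{1-b}}{d}=\Phi_d(b).
\]
Theorem~\ref{lower} gives $R\ge d\rho$, and (i) gives $R\le d\rho$.

(iii) Here $n\ge d$, because $n>4d(d-1)/(d+1)\ge d$ when $d\ge2$. As $d\rho\ge1+1/d$, Theorem~\ref{lower} gives the lower bound.

Put $\Delta=1+1/d-R$ and $z=(d+1)^{1-n/d}\le1$. By (i), $\Delta\ge0$. The first upper bound says that $\Delta\ge\theta z/(2d)$. By \eqref{horizon}, $R\le\rho/T$. If $(d-1)T\ge1$, then $R\le(d-1)\rho$, and so $\Delta\ge\rho\theta\ge\theta/d$. Otherwise Theorem~\ref{second} applies, with
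\[
\frac\lambda T\ge\min\Big\{1,\frac1T-(d-1)\Big\}\ge\min\Big\{1,\frac R\rho-(d-1)\Big\}=\theta-\frac\Delta\rho\ge\theta-d\Delta.
\]
It gives $d\Delta\ge z(\theta-d\Delta)\ge z\theta-d\Delta$, as required.

For the last assertion, Theorem~\ref{second} gives $R\le\Phi_d(n/d)$ if $d=1$ or $T\le(d+1)/d^2$. In the remaining case, $R\le\rho/T<\rho d^2/(d+1)\le\Phi_d(n/d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{square}]
If $T\le\frac34$, Theorem~\ref{second} with $d=2$ gives $U/T\le\Phi_2(n/2)$. If $T>\frac34$, then \eqref{horizon} gives $U/T<\frac43=\Phi_2(2)\le\Phi_2(n/2)$. Equality follows from Theorem~\ref{lower} with $d=2$.
\end{proof}

\section{Coalitions and Multiple Copies}
Let $R_c(n,m)$ be the largest factor gained by a member of a coalition of at most $c$ agents, over joint misreports that leave no member worse off. This is the strong group incentive ratio of \cite{HTYZ}, restricted to $n$ agents and $m$ items. As in that paper, values may be tied.

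\begin{corollary}
For all $n$ and $m$, $R_c(n,m)\le F_c(\rho)$. As $n\to\infty$ with $\rho$ fixed, $R_c(n,m)\to F_c(\rho)$. In particular, $\sup_{m\le n}R_c(n,m)=\max\{\frac32,c\}$.
\end{corollary}
\begin{proof}
The upper bound follows from Lemma~\ref{dichotomous} and \eqref{staircase}. For the limit, apply Theorem~\ref{lower} with a maximizing $d$, and let agent 1's partners value all items equally. They receive a total of $\rho$ in both profiles, so they are no worse off. Finally, $F_c$ is nondecreasing and $F_c(1)=\max\{c,\frac{c+2}2\}=\max\{\frac32,c\}$.
\end{proof}

In the \emph{unit-demand} model, each item has a number of copies, there are at least $n$ copies in total, and eating stops at time $1$.

\begin{corollary}
Let $q$ be a positive integer. Over all unit-demand markets with at least $q$ copies of every item, the incentive ratio is exactly $1+\frac1{q+1}$.
\end{corollary}
\begin{proof}
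Define $T$ and $U$ by letting the eating continue until nothing is left. In the actual mechanism, agent 1 receives $\min\{T,1\}$ of $S$ when truthful, and at most $\min\{U,1\}$ otherwise. There is no gain if $T\ge1$. If $T<1$, every item in $E$ has at least $q+1$ eaters, and Theorem~\ref{first} gives $U/T\le1+\frac1{q+1}$. Lemma~\ref{dichotomous} extends the bound to all values.

For tightness, use the rankings of Theorem~\ref{lower} with $c=1$, $d=q+1$, $n=bd$ and $n$ fillers, and give every item $q$ copies. The fillers last until time $1$, and all finishing times in $S$ are multiplied by $q$. As $q\sigma^*<q(q+2)/(q+1)^2<1$, the stop at time $1$ does not affect them. The ratio is $\Phi_{q+1}(b)$, and we let $b\to\infty$.
\end{proof}

\section{Numerical Evaluation}
The table evaluates the Main Theorem for $n=12$. Every entry is a proved worst-case value or bound. The last column lists the guarantees of \cite{WWZ,LSX}.

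\begin{center}
\begin{tabular}{llll}
\hline
$m$ & position of $\rho$ & $R(12,m)$ & earlier bound\\
\hline
$4$ & plateau 4 & $31/25$ & $3/2$\\
$5$ & slope 3 & $5/4$ & $3/2$\\
$6,7$ & plateau 3 & $85/64$ & $3/2$\\
$8$ & slope 2 & $4/3$ & $3/2$\\
$9,\dots,12$ & plateau 2 & $364/243$ & $3/2$\\
$13$ & plateau 2 & $364/243$ & $2-2^{-11}$\\
$14,\dots,17$ & plateau 2 & in $[364/243,\,3/2)$ & $2-2^{-11}$\\
$18,\dots,23$ & slope 1 & $m/12$ & $2-2^{-11}$\\
$\ge24$ & plateau 1 & $2-2^{-11}$ & $2-2^{-11}$\\
\hline
\end{tabular}
\end{center}

The ratio is determined exactly for all but four values of $m\ge4$. For those four it lies in an interval of length $1/486$.

\section{Conclusion}
We determined the tight incentive ratio of Probabilistic Serial for every ratio of items to agents. The known constants $\frac32$ and $2$ are the top two plateaus of a staircase that descends to $1$ as items become scarce. For $m\ge4$ our bounds are exact on every slope, for all $m\ge3n/2$, and for even $n=m$. They do not give the exact finite value on plateau $d\ge2$ when $d$ does not divide $n$, as for odd $n=m$, or when $\rho>\frac{d+1}{d^2}\Phi_d(n/d)$. In those cases the exponentially small distance to $1+1/d$ is determined up to a factor that depends only on $\rho$, and finding that factor remains open.

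\begin{thebibliography}{99}
\bibitem{BM} A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100:295--328, 2001.
\bibitem{CDTZZ} N.~Chen, X.~Deng, B.~Tang, H.~Zhang and J.~Zhang. Incentive ratio: A game theoretical analysis of market equilibria. \emph{Information and Computation}, 2022.
\bibitem{CDZ} N.~Chen, X.~Deng and J.~Zhang. How profitable are strategic behaviors in a market? In \emph{ESA}, 2011.
\bibitem{HTYZ} H.~Huang, B.~Tao, M.~Yang and S.~Zhou. Incentive analysis of collusion in fair division. arXiv:2510.01689, 2025.
\bibitem{HWWZ} H.~Huang, Z.~Wang, Z.~Wei and J.~Zhang. Bounded incentives in manipulating the probabilistic serial rule. \emph{Journal of Computer and System Sciences}, 2024.
\bibitem{HZ} A.~Hylland and R.~Zeckhauser. The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87:293--314, 1979.
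\bibitem{KM} F.~Kojima and M.~Manea. Incentives in the probabilistic serial mechanism. \emph{Journal of Economic Theory}, 145:106--123, 2010.
\bibitem{LSX} B.~Li, A.~Sun and S.~Xing. Bounding the incentive ratio of the probabilistic serial rule. In \emph{AAMAS}, 2024.
\bibitem{Ng} T.~Nguyen. What makes a market large? arXiv:2612.06241, 2026.
\bibitem{WWZ} Z.~Wang, Z.~Wei and J.~Zhang. Bounded incentives in manipulating the probabilistic serial rule. In \emph{AAAI}, 2020. arXiv:2001.10640.
\end{thebibliography}

\end{document}
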